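# Two-step melting instead of tricritical Ising behavior in tilted optical superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in a tilted period-2 superlattice realize two coupled Ising chains whose period-4 order has been reported to melt at a tricritical Ising point. We show that translation symmetry excludes this, along with every other conformal transition with central charge $c<1$. We then solve the model at strong ZZ coupling, a regime produced by one lattice modulation. There the crystal melts through a Pokrovsky–Talapov transition into a floating phase, which ends at a first-order transition. We prove the limiting equation of state and the persistence of the discontinuity at finite coupling. At the unmodulated ZZ coupling we find a value of the XZ coupling with a hidden conserved charge, where we prove both a first-order transition and an intermediate phase.

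---

A strong tilt turns a Mott insulator of cold atoms into a constrained spin system. When the tilt per site $E$ equals the on-site interaction $U$, the result is an Ising chain [1,2]. Resonances at $E=U/n$ have also been observed [3]. Buyskikh *et al.* [4,5] showed that a superlattice converts the $n=2$ resonance into two coupled chains with a period-4 ordered phase. From tensor network calculations they identified its boundary as a tricritical Ising point. At weaker XZ coupling they also saw an apparently gapless region, suggested that it might be a floating phase, and left the question open.

Tricritical Ising points do occur in constrained chains with period-2 order [6,7]. Period-4 order, however, melts in other models through Ashkin–Teller, chiral or two-step transitions [8,9]. Here we show that the tricritical identification cannot hold, and we determine the phase diagram analytically at strong coupling. Result 1 below is a field-theory argument, on the same footing as the identification it corrects. Results 2–4 are theorems, proved in the Appendices.

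*Model* – Let $J$ be the tunnelling amplitude and $\mu$ the superlattice offset, with $J\ll\mu\ll U\approx 2E$. Each atom of the unit-filled insulator either stays on its site ($n_i=0$) or moves two sites downhill ($n_i=1$), subject to $n_in_{i+2}=0$. With $\sigma^z_i=2n_i-1$, in units of $J^2/E$ and up to a constant, the Hamiltonian of Ref. [4] is

$$
H=\sum_i\Big[-\sqrt2\,\sigma_i^x-2\sqrt2\,\xi\,(\sigma_i^x\sigma_{i+1}^z+\sigma_i^z\sigma_{i+1}^x)+\big(\lambda-\tfrac{56}{15}\big)n_i-\tfrac85(\sigma_i^z\sigma_{i+1}^z+\sigma_i^z\sigma_{i+3}^z)\Big]. \tag{1}
$$

Here $\lambda$ is the detuning and $\xi$ is the parameter called $XZ$ in Ref. [4]. Atoms realize $\xi=1$, where the transition was placed at $\lambda=-6.6676$.

By the constraint, every configuration on a ring of $M$ sites is a tiling by **monomers** $\mathsf m=100$, **dimers** $\mathsf d=1100$ and **voids** $0$. Define

$$
N=\sum_i n_i,\qquad C=\sum_i n_i(1-n_{i-1}),\qquad W=\sum_i n_i(1-n_{i+1}-n_{i+3}).
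$$

Thus $C$ counts monomers and dimers together, and $W$ counts occurrences of the pattern $1000$.

Let $A$ be the sum of allowed flips of spins with both neighbors down, and $B$ the sum for spins with one neighbor up. Their coefficients in Eq. (1) are $-\sqrt2(1-4\xi)$ and $-\sqrt2$. Only $A$ changes $C$, so conjugation by $(-1)^C$ reverses its sign alone. Up to a constant, Eq. (1) is therefore unitarily equivalent to

$$
H=VW-\epsilon N-aA-bB, \tag{2}
$$

$$
V=\tfrac{32}{5},\qquad \epsilon=-\lambda-\tfrac83,\qquad a=\sqrt2\,|4\xi-1|,\qquad b=\sqrt2 .
$$

It follows that the model has no sign problem, that its spectrum is symmetric under $\xi\to\frac12-\xi$, and that $C$ is conserved at $\xi=\frac14$. We write $\mathcal E_M$ for the ground-state energy, $e=\lim \mathcal E_M/M$, and $\rho=-\partial e/\partial\epsilon$ for the fraction of doubly occupied sites.

*Spin model with a tunable coupling* – The coupling $V$ can be increased without changing $a$ or $b$. Consider a bond with $p$ atoms on its upper site and $q$ on its lower site, where $p,q\le2$. Neglecting $\mu$, a downhill hop costs $[2(q-p)+1]E$ and an uphill hop costs $[2(p-q)+3]E$. These energies are $\pm E$ or $\pm3E$, except for $(2,1)\to(3,0)$, which costs $5E$.

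Site $j$ holds $1-n_j+n_{j-2}$ atoms, so the number of $(2,1)$ bonds is exactly $W$. A modulation $J+J'\cos\Omega t$ with $\Omega$ slightly above $5E$ couples each such bond to $(3,0)$ with amplitude $\sqrt3J'/2$. The resulting light shift gives Eq. (2) with

$$
V=\frac{32}{5}+\frac{3J'^2E}{4J^2(\Omega-5E)} . \tag{3}
$$

For $J'\ll J\ll\mu\ll\Omega-5E\ll E$, all other corrections are parametrically small at fixed $V$.

*Phase diagram and critical behavior* – For $\lambda\to+\infty$ the ground state is the paramagnet $\dots000\dots$. For $\lambda\to-\infty$ there are four crystals $\dots\mathsf{ddd}\dots$, permuted cyclically by a one-site translation.

**Result 1.** *For any couplings, a continuous transition between the period-4 phase and the paramagnet cannot be described by a unitary conformal field theory with $c<1$.*

At such a critical point, a one-site translation acts on the scaling fields as an internal symmetry $g$. A lattice operator of wave vector $k$ overlaps only with fields for which $g=e^{ik}$. The order parameter $\sum_j e^{i\pi j/2}n_j$ must overlap with some scaling field. Otherwise the excitations it creates would stay gapped at the transition, and it could not condense continuously. Hence $g$ has the eigenvalue $i$.

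The tricritical Ising theory has six real primary fields with distinct dimensions. Any symmetry multiplies each of them by $\pm1$, so $g^2=1$, which is a contradiction. More generally, the symmetry group of every unitary minimal model is trivial, $\mathbb Z_2$ or $S_3$ [10], and none of these has an element of order four. This also excludes the three-state Potts theory, the other candidate considered in Ref. [4].

The argument applies to Eq. (1), for which the identification was made. It does not cover corrections of order $\mu/U$, which break the one-site translation.

To see what happens instead, take $V\gg a,b$ and set

$$
\epsilon=(2a^2+zb^2)/V . \tag{4}
$$

The low-energy states have $W=0$. They are the empty chain and the tilings without voids. We treat them by degenerate perturbation theory, as Ref. [6] did for competing periods two and three.

At second order, each void and each monomer gains energy $a^2/V$, and each dimer gains $2b^2/V$. Adjacent tiles exchange, $\mathsf{md}\leftrightarrow\mathsf{dm}$, with amplitude $-b^2/V$. Let $D$ be the number of dimers and $X$ the sum of these exchanges. The effective Hamiltonian is

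$$
Q=-\frac{a^2M+b^2(zN+2D+X)}{V}. \tag{5}
$$

On the sequence of tiles this is an XX chain, so the dimers are free fermions with filling $\nu=D/C$. The mean length of a tile is $3+\nu$.

**Result 2.** *Fix $a\ge0$ and $b>0$. As $V\to\infty$, uniformly for bounded $z$,*

$$
e=-\frac{a^2+b^2\Psi(z)}{V}+O(V^{-2}),\qquad 
\Psi(z)=\max\Big\{0,\ \max_{0\le\nu\le1}\frac{z(1+\nu)+2\nu+\frac2\pi\sin\pi\nu}{3+\nu}\Big\}. \tag{6}
$$

Since $e$ is concave in $\epsilon$, it follows that $\rho\to\Psi'(z)$ wherever this derivative exists. The $\nu$ derivative of the fraction in Eq. (6) has the sign of $z-z(\nu)$, where

$$
z(\nu)=-3-(3+\nu)\cos\pi\nu+\tfrac1\pi\sin\pi\nu \tag{7}
$$

increases from $-6$ to $1$. At the stationary point the fraction equals $z+2+2\cos\pi\nu$. It vanishes when

$$
1+(1+\nu_1)\cos\pi\nu_1=\tfrac1\pi\sin\pi\nu_1,\qquad \nu_1\approx0.643,\qquad z_1=z(\nu_1)\approx-1.132 .
$$

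There are thus three phases for every $\xi$:

| Range | Phase | Limiting density $\rho$ |
|---|---|---|
| $z<z_1$ | paramagnet | $0$ |
| $z_1<z<1$ | liquid of monomers and dimers | $(1+\nu)/(3+\nu)$, rising from $0.451$ to $1/2$ |
| $z>1$ | period-4 crystal | $1/2$ |

For the physical value $\xi=1$, the two boundaries are

$$
\lambda_1\simeq-\frac83-\frac{33.74}{V},\qquad \lambda_{\rm PT}\simeq-\frac83-\frac{38}{V}. \tag{8}
$$

Just below $z=1$ the density obeys $\frac12-\rho\simeq\frac1{8\pi}\sqrt{(1-z)/2}$, which is the Pokrovsky–Talapov law [11]. Monomers are the domain walls of the crystal, and each costs $b^2(z-1)/2V$ on the ordered side.

A jump in a limiting curve could be rounded at every finite $V$. The next result shows that this one is not.

**Result 3.** *Fix $a\ge0$ and $b>0$. For all sufficiently large $V$, the density $\rho$ jumps by more than $1/5$ at a value of $z$ that tends to $z_1$ as $V\to\infty$.*

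The stability of the liquid at finite $V$ follows from the usual renormalization-group counting [6,12], which we do not claim as a theorem. The leading process that changes $C$ is the dislocation $\mathsf{ddd}\leftrightarrow\mathsf{mmmm}$, which takes six flips.

Let $v=2(b^2/V)\sin\pi\nu$ be the Fermi velocity in units of tiles. The energy per tile has second derivative $\pi v$ with respect to $\nu$. The change $\delta C=1$, $\delta D=-3$ therefore costs $\pi v(3+\nu)^2/2C$. Dividing by $2\pi v/C$ gives the scaling dimension of the dislocation,

$$
\frac{(3+\nu)^2}{4}=\frac1{4K}>3.3,\qquad K=(3+\nu)^{-2},
$$

where $K$ is the Luttinger parameter. Lock-in at a rational tile density $p/q$ has dimension $q^2K=p^2$. This is at least 4, because $\frac14<p/q<\frac13$. Both dimensions exceed 2, so the liquid is a stable floating phase with $c=1$. The remaining interactions vanish relative to the hopping as $V\to\infty$, and are too weak to bind the dilute walls near $z=1$.

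On the line $\xi=\frac14$ we need no large parameter. The following statement holds in the $(\lambda,\xi)$ plane studied in Ref. [4].

**Result 4.** *Let $V=32/5$, $\xi=\frac14$ and $\lambda_0=0.324-\frac83$. There is a $\lambda_1>\lambda_0$ such that $\rho=0$ for $\lambda>\lambda_1$, and $\rho$ jumps by at least $1/4$ at $\lambda_1$. For $\lambda_0\le\lambda<\lambda_1$ and all large $M$, the ground states satisfy*

$$
3.35<M/C<3.995, \tag{9}
$$

*and at least seven levels lie within $O(1/M)$ of the ground-state energy.*

The phase next to the paramagnet on this line is therefore not the gapped fourfold crystal. It is either gapless or at least sevenfold degenerate.

*Specific heat and correlations* – The three phases can be distinguished by imaging doubly occupied sites. In the floating phase,

$$
\langle n_0n_j\rangle-\rho^2\propto |j|^{-2K}\cos\frac{2\pi j}{3+\nu},
$$

so the structure-factor peak moves from $\pi/2$ to $0.549\pi$ before the density collapses. The low-temperature specific heat per site is $\pi T/[3v(3+\nu)]$ inside this phase and grows as $\sqrt T$ at $\lambda_{\rm PT}$.

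Two features of the data in Ref. [4] fit this picture. First, four monomers replace three dimers and lower $N$ by two. The gap of the crystal thus closes with slope 2 in $\lambda$, as observed there. Second, keeping the exact intermediate energy $V+\epsilon$ in the second-order calculation puts the wall instability at $\epsilon(V+\epsilon)=38$. At $V=32/5$ this gives $\lambda\approx-6.41$, close to the reported $-6.6676$. The latter estimate is uncontrolled, since $a/V\approx0.66$.

*Summary and outlook* – The period-4 phase of Eq. (1) cannot melt into the paramagnet at a tricritical Ising point. At strong ZZ coupling it melts in two steps, with the equation of state (6) and a provably discontinuous final step. At the original ZZ coupling, a first-order transition and an intermediate phase exist on the line $\xi=\frac14$.

We have not determined which transition occurs at $\xi=1$ without modulation. A narrow floating phase, a chiral transition and a weakly first-order transition all remain possible there, while a direct conformal transition would require $c\ge1$. Equation (3) connects that point continuously to the regime solved here.

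## Appendix A: Proof of Result 2

Throughout, $\alpha$ denotes constants independent of $M$ and $V$, whose values may change from line to line.

Write $-aA-bB=\sum_iF_i=F^-+F^0+F^+$, where $F_i$ flips spin $i$ and $F^m$ changes $W$ by $m$. Each $F_i^m$ involves only sites within distance 3 of $i$. Following Ref. [13], set

$$
\mathcal S=\frac{F^+-F^-}{V}+\frac{[F^++F^-,F^0]}{V^2}.
$$

Nested commutators of these local sums have norm $O(M)$, and $\epsilon=O(1/V)$. Taylor's theorem then gives

$$
e^{\mathcal S}He^{-\mathcal S}=VW+F^0-\epsilon N+\frac{[F^+,F^-]}{V}+O(M/V^2) \tag{A1}
$$

in operator norm.

Call an occurrence of $1000$ or $0001$ an *edge*. There are $2W$ edges. Farther than ten sites from all of them, the configuration is locally empty or free of voids, and every allowed flip raises $W$. There $F^0$ acts as zero and the commutator reduces to terms $-F_j^-F_i^+$ with $|i-j|\le3$. These terms are:

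- A particle is created and removed in an empty region, giving $-a^2$.
- A monomer is removed and restored, giving $-a^2$.
- Either particle of a dimer is removed. It is then restored, or attached to a monomer across the gap just opened. Each process gives $-b^2$.

The numbers of voids and monomers add up to $M-2N$, so these terms and $-\epsilon N$ reproduce Eq. (5).

Define $Q$ by Eq. (5) on all configurations. The difference $R=F^0-\epsilon N+[F^+,F^-]/V-Q$ commutes with $W$ and receives contributions only near edges. Its absolute row sums are therefore at most $\alpha W$, so $R\ge-\alpha W$. For large $V$ we obtain $VW+Q+R\ge Q$, with equality on the subspace $W=0$.

The operator $Q$ leaves voids fixed and splits into open XX chains. On a run of $C$ tiles at filling $\nu$ we have $X\le(2C/\pi)\sin\pi\nu$, because repeating the run gives a trial state for the infinite XX chain. Each run thus contributes at most $\Psi$ times its length to $zN+2D+X$. Voids contribute $0\le\Psi$, and a ring without voids can be opened at a cost $O(1)$.

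Hence $zN+2D+X\le M\Psi+O(1)$. The empty state or a Fermi sea without voids attains this bound up to $o(M)$, and both have $W=0$. Together with Eq. (A1), this proves Eq. (6). ∎

## Appendix B: Proof of Result 3

We use a Peierls argument followed by a forbidden-gap argument of the type in Ref. [14]. A gluing inequality takes the place of the chessboard estimates used there, and requires no information about the dense phase.

Assume $|\epsilon|\le1$ and $V\ge1$, so that $-\alpha\le e\le0$. Let $u_i$ project on an edge in the window $I_i=\{i,\dots,i+3\}$. Then $VW=\frac V2\sum_iu_i$.

**Gluing.** A *segment* consists of $\ell\ge7$ sites, with the first three and last three spins frozen. Its Hamiltonian contains the flips of the other spins and all diagonal terms supported inside it. Let $G_\ell$ be its lowest energy, minimized over the frozen spins.

Each of the six possible endings joins its mirror image without creating an edge, using at most two extra frozen spins:

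$$
000|000,\quad 100|1|001,\quad 010|010,\quad 001|100,\quad 110|011,\quad 011|00|110 .
$$

Alternating $k$ copies of the optimal segment with $k$ mirror copies gives a trial state. Its energy is at most $k(2G_\ell+\alpha)$, on a ring of length between $2k\ell$ and $k(2\ell+4)$. Letting $k\to\infty$ yields

$$
G_\ell\ge e\ell-\alpha . \tag{B1}
$$

Conversely, cut a ring into $k$ segments by deleting six flips per segment and the nonnegative terms $u_i$ that straddle the cuts. This gives $\mathcal E_{k\ell}\ge k(G_\ell-\alpha)$. Hence $G_\ell\le e\ell+\alpha$, and also $\mathcal E_M\ge eM-\alpha$ for all $M\ge7$.

The trial state with $k=1$ now shows that there are arbitrarily large $M$ with

$$
\mathcal E_M\le eM+\alpha . \tag{B2}
$$

We use these sizes for the rest of this Appendix.

**A local bound.** Let $\Sigma$ be a nonempty set of sites, $I_\Sigma=\bigcup_{i\in\Sigma}I_i$, and $\gamma\ge1$. Define $H_\Sigma$ by deleting $u_i$ for $i\in\Sigma$ and multiplying $F_j$ by $\gamma$ for $j\in I_\Sigma$. Then

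$$
H_\Sigma\ge eM-\alpha\gamma|\Sigma| . \tag{B3}
$$

To see this, remove all flips within distance 3 of $I_\Sigma$. This costs at most $\alpha\gamma|\Sigma|$ in norm and freezes those spins. What remains consists of at most $|\Sigma|$ disjoint segments avoiding $I_\Sigma$, some nonnegative terms $u_i$, and at most $10|\Sigma|$ terms $-\epsilon n_i$. Equation (B1) and $e\le0$ give the claim.

**Peierls estimate.** Set $\gamma=\sqrt V$, $\tau=1/\sqrt V$ and $\beta=L\tau$, with $L$ an integer and $M\le\beta\le2M$. The world-line expansion of $Z=\mathrm{Tr}\,e^{-\beta H}$ has nonnegative weights and so defines a probability measure.

A *cell* $(i,k)$ is the window $I_i$ during the $k$th time interval of length $\tau$. It is *bad* if one of its spins flips, or if $u_i=1$ throughout the interval.

Let $\Gamma$ be a set of cells with time slices $\Sigma_k$, and replace $H$ by $H_{\Sigma_k}$ in interval $k$, with $H_\emptyset=H$. No path loses weight. A path on which all of $\Gamma$ is bad gains a factor of at least $\gamma^{|\Gamma|/4}$, because each flip lies in four windows and $e^{V\tau/2}\ge\gamma^{1/4}$. Hölder's inequality for traces gives

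$$
\Pr(\Gamma\text{ bad})\le\gamma^{-|\Gamma|/4}\prod_{k=1}^L\left(\frac{\mathrm{Tr}\,e^{-\beta H_{\Sigma_k}}}{Z}\right)^{1/L}.
$$

Empty slices contribute 1. By Eqs. (B2) and (B3), every other factor is at most $2^{M/L}e^{\tau(\alpha+\alpha\gamma|\Sigma_k|)}$. Since $M/L\le\tau\le1$ and $\gamma\tau=1$, we obtain

$$
\Pr(\Gamma\text{ bad})\le p^{|\Gamma|},\qquad p=\alpha V^{-1/8}. \tag{B4}
$$

Call a good cell *empty* if it reads $0000$, and *dense* otherwise. Good cells adjacent in time have the same type. So do good cells adjacent in space, since a window next to $0000$ is either $0000$ or an edge.

An empty cell and a dense cell must therefore be separated by bad cells. Some connected set of these, allowing diagonal steps, encloses one of the two cells or winds around the torus. At most $64^n$ connected sets of size $n$ contain a given cell. The probability that two specified cells are respectively empty and dense is thus at most

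$$
\delta=2\sum_{n\ge1}(2n+1)^2(64p)^n+ML\sum_{n\ge M}(64p)^n .
$$

This is arbitrarily small if we take $V$ large and then $M$ large.

**Forbidden densities.** Let $f_e$, $f_d$ and $f_b$ be the fractions of empty, dense and bad cells. We have shown that $\langle f_ef_d\rangle\le\delta$ and $\langle f_b\rangle\le p$. A window holds at most two particles, so the space-time average $\bar n$ of $n_i$ satisfies

$$
f_d/4\le\bar n\le(f_d+f_b)/2 .
$$

Suppose $e$ is differentiable at $\epsilon$. We have $\langle e^{s\beta M\bar n}\rangle=Z(\epsilon+s)/Z(\epsilon)$ and $(\beta M)^{-1}\ln Z\to-e$. The exponential Chebyshev inequality then gives $\bar n\to\rho$ in probability.

If $0.02<\rho<0.23$ and $p\le1/400$, then with probability at least $1/2$ we have $f_b\le0.01$ and $0.03\le f_d\le0.92$. This implies $\langle f_ef_d\rangle>10^{-3}$, which is impossible for large $V$.

Thus $\rho$ avoids the interval $(0.02,0.23)$ wherever it is defined. It is monotone in $z$. By Result 2 it tends to zero for $z<z_1$ and to values above $0.45$ for $z>z_1$. It must therefore jump across this interval at a point tending to $z_1$. ∎

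## Appendix C: Proof of Result 4

Now $a=0$ and $V=32/5$. Put $\eta=-\epsilon$ and $\eta_0=0.324$.

Label the $C$ monomers and dimers consecutively. Let $s_j=0$ for a monomer and $s_j=1$ for a dimer, and let $y_j\ge0$ count the voids that follow it. Then $M=\sum_j(3+s_j+y_j)$ and

$$
H=\sum_j\big[\eta(1+s_j)+V\,\mathbb 1_{y_j\ge1}+h_j\big],\qquad h_j=-\sqrt2\,(R_jS_j^-+\text{h.c.}). \tag{C1}
$$

Here $R_j$ raises $y_j$ with unit amplitude, and $S_j^-$ is the sum of the lowering operators of $s_j$ and $s_{j+1}$. Note that $\|\sqrt2S_j^-\|=2$. Passing to these variables preserves the lowest energy at given $M$ and $C$, because a nonnegative ground state can be averaged over translations or over cyclic relabelings.

**Upper bound.** Take $\eta=\eta_0$ and $\Delta=V-\eta_0=6.076$. Restricting to $y_j\le1$ gives free fermions with lower band

$$
\eta_0+\Delta/2-\sqrt{x(k)},\qquad x(k)=\Delta^2/4+4+4\cos k .
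$$

Fill the modes $|k|<2\pi/3$. On this interval $x$ has mean $\bar x>14.8834$, variance below $3.611$ and minimum above $11.229$. The identity

$$
\sqrt x=\sqrt{\bar x}+\frac{x-\bar x}{2\sqrt{\bar x}}-\frac{(x-\bar x)^2}{2\sqrt{\bar x}\,(\sqrt x+\sqrt{\bar x})^2}
$$

shows that the mean of $\sqrt x$ exceeds $3.8488$. The energy divided by $C$ is then at most

$$
0.324+\tfrac23(0.324+3.038-3.8488)<0 .
$$

So $e<0$ at $\eta_0$. The function $e$ is continuous and nondecreasing in $\eta$, and it vanishes for large $\eta$, where $H\ge0$. Hence there is an $\eta_1>\eta_0$ with $e<0$ for $\eta<\eta_1$ and $e=0$ for $\eta\ge\eta_1$.

From now on let $\eta_0\le\eta<\eta_1$. Since $H\ge-\alpha C$ and $e<0$, a ground state has $C$ of order $M$.

**Lower bound.** With $m_j=s_j+\min(y_j,1)$, we have

$$
H\ge\eta_0\sum_j(1+m_j)+\sum_jk_j,\qquad k_j=\Delta\,\mathbb 1_{y_j\ge1}+h_j .
$$

Let $k_j'=\Delta'\,\mathbb 1_{y_j=1}+h_j'$, where $\Delta'=5.336$ and $h'_j$ keeps only the transitions between $y_j=0$ and $y_j=1$.

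The difference $k_j-k_j'$ conserves $y_j+s_j+s_{j+1}$. It is diagonal and nonnegative on the singlet of $s_j,s_{j+1}$. On the triplet it splits into zero blocks and tridiagonal blocks with off-diagonal entries $-2$. Their diagonals are $(\Delta-\Delta',\Delta)$, $(\Delta-\Delta',\Delta,\Delta)$ or $(\Delta,\Delta,\Delta)$. All are nonnegative, because

$$
\Delta-\Delta'=0.74>\frac{4}{\Delta-4/\Delta}.
$$

The sum $\sum_jk_j'$ is a free-fermion chain from which the sites with $y_j\ge2$ have been deleted. Deleting sites cannot lower the ground-state energy, since they could have been left empty.

The complete chain has lower band $2.668-\sqrt{x_0+4\cos k}$, with $x_0=2.668^2+4$. The minimum of this band exceeds $-1.224$. By the binomial series, its mean is at least $2.668-\sqrt{x_0}\,(1-x_0^{-2})>-0.6395$.

Let $\bar m=\langle\sum_jm_j\rangle/C$ in the ground state. Its energy is negative, so

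$$
0.324\,(1+\bar m)\le\min\{1.224\,\bar m,\ 0.6395+o(1)\}.
$$

This gives

$$
0.36\le\bar m\le0.974+o(1). \tag{C2}
$$

**Long stretches of voids.** Let $Y=\sum_j\max(y_j-1,0)$, so that $M/C=3+\bar m+\langle Y\rangle/C$. Put $P=-e>0$ and fix $0<\theta<P$. At fixed $C$, with the total length left free, consider

$$
\tilde H=H+P\sum_j(3+s_j+y_j)-\theta Y .
$$

Its potential is confining, so it has a ground state $\phi$, with energy $\tilde{\mathcal E}$.

Removing all terms that involve a given $y_j$ leaves an operator bounded below by $\tilde{\mathcal E}$, because setting $y_j=0$ turns any of its states into a trial state for $\tilde H$. Let $t_n$ be the norm of the component of $\phi$ with $y_j=n$. Projecting the eigenvalue equation on this component gives

$$
Vt_n\le2(t_{n-1}+t_{n+1}),\qquad n\ge1 .
$$

Let $\kappa<1$ solve $\kappa+1/\kappa=V/2=3.2$, so that $\kappa^2<1/8$. The bounded sequence $d_n=t_n-\kappa t_{n-1}$ obeys $d_{n+1}\ge d_n/\kappa$, which forces $d_n\le0$. Hence $\Pr(y_j\ge n)\le8^{-n}$, and $\langle Y\rangle_\phi\le C/56$.

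Appendix B gives $\mathcal E_{M'}+PM'\ge-\alpha$ for every length $M'\ge7$, with a constant that may depend on $\eta$. Therefore $\tilde{\mathcal E}\ge-\alpha-\theta C/56$.

Now use the ground state of the original ring as a trial state for $\tilde H$. It has $\mathcal E_M+PM=o(C)$, so $\langle Y\rangle/C\le1/56+o(1)$. Together with Eq. (C2), this proves Eq. (9).

Since $N\ge C$, the density exceeds $1/4$ for $\eta_0\le\eta<\eta_1$, while it vanishes for $\eta>\eta_1$. This is the claimed jump, at $\lambda_1=\eta_1-\frac83$.

**Low-lying levels.** We apply the twist argument of Refs. [15,16] to the charge $C$. Take a real, translation-invariant ground state $\psi$ with definite $C$, and let

$$
\mathcal U=\exp\Big[\frac{2\pi i}{M}\sum_j j\,n_j(1-n_{j-1})\Big].
$$

Each flip in $B$ moves the left end of one tile by at most one site. Since $\psi$ is real, the energy of $\mathcal U^k\psi$ exceeds $\mathcal E_M$ by $O(k^2/M)$. Its momentum is $2\pi kC/M$.

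By Eq. (9), $C/M$ lies strictly between $1/4$ and $1/3$, and this interval contains no fraction with denominator below 7. The states with $k=0,\dots,6$ therefore lie in seven different momentum sectors, each of which contains a level within $O(1/M)$ of $\mathcal E_M$. ∎
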